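\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\newt}[1]{{\mathcal N}(#1)}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\demph}[1]{{\sl #1}}

\title[Symmetries and Irreducibility of the Dispersion Polynomial]
{Symmetries and Irreducibility\\ of the Dispersion Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14M25, 47A75, 52B20.}
\keywords{Dispersion Polynomial, Period Lattice, Bloch Variety, Fermi Variety}

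\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faust and Lopez Garcia on when a
dispersion polynomial stays irreducible as the period lattice is refined.
It rests on one observation: irreducibility is lost exactly when the
polynomial is fixed by a nontrivial element of the associated group of roots
of unity. This also upgrades their sufficient conditions to a necessary and
sufficient one.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a weighted Laplacian plus a periodic potential on a
$\ZZ^d$-periodic graph. Floquet theory replaces this operator with a finite
matrix $L(z)$ of Laurent polynomials, whose characteristic polynomial
$D(z,\lambda)$ is the \demph{dispersion polynomial}. The equation $D=0$
defines the \demph{Bloch variety}, and fixing $\lambda$ gives a \demph{Fermi
variety}. For $Q=(q_1,\dots,q_d)\in\NN^d$, the operator is also periodic
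under $Q\ZZ=\bigoplus_i q_i\ZZ$, and this lattice yields a second dispersion
polynomial $D_Q$.

Irreducibility of these varieties is used to exclude embedded
eigenvalues~\cite{KV} and to establish quantum ergodicity~\cite{LiuQE}. It
was studied for the square lattice in~\cite{GKT,Liu} and for wider classes of
graphs in~\cite{FLM,FLM2}. The recent papers~\cite{FL,Li} determine when $D$
is irreducible for generic parameters.

For fixed parameters, Faust and Lopez Garcia~\cite{FLG} asked when
irreducibility passes from $D$ to $D_Q$. Their main
theorem~\cite[Theorem~3.4]{FLG} says that it is enough to refine the lattice
in $k$ directions at a time, provided that no prime divides more than $k$ of
the $q_i$. Its companion~\cite[Lemma~3.9]{FLG} uses the support of $D$ to add
one direction. They prove the first by lifting a factor of $D_Q$ through each
intermediate lattice and counting its prime factors, and the second by a
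separate comparison of two factorizations.

We obtain both from a single equivalence (Lemma~\ref{lem:key}): if $D$ is
irreducible, then $D_Q$ is reducible if and only if
$D(\mu z,\lambda)=D(z,\lambda)$ for some $\mu\neq1$ with $\mu_i^{q_i}=1$ for
all $i$. The main theorem (Theorem~\ref{thm:main}) then reduces to the remark
that such a $\mu$ of prime order $p$ moves only those coordinates for which
$p\mid q_i$. There is no lifting in stages and no comparison of factor
counts. The companion lemma and an exact criterion on the support are equally
immediate (Corollaries~\ref{cor:step} and~\ref{cor:exact}). All of this holds
for arbitrary Laurent polynomials, so it includes the versions for Fermi
varieties and facial polynomials that are used in~\cite{FLG}.

Half of the equivalence is known in this setting. That the absence of
symmetries implies irreducibility is the argument of Fillman, Liu, and
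Matos~\cite[Lemma~3.4]{FLM}; see also~\cite[Remark~3.11]{FLG}. The whole
lemma is an elementary instance of the classical description of primes in a
Galois extension~\cite[Chapter~I, \S9]{Neukirch}. Our contribution is to use
the converse half, which turns the \emph{hypotheses} of the theorem, and not
only its conclusion, into statements about one finite group.

Section~\ref{sec:prelim} fixes notation and derives the product formula for
$D_Q$. Section~\ref{sec:main} proves the main theorem. For completeness,
Section~\ref{sec:faces} proves the results of~\cite{FLG} that carry it over
to potentials which are only $Q\ZZ$-periodic; there we condense their
argument and claim no new method. Section~\ref{sec:appl} gives two
applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laurent Polynomials}
We work in the unique factorization domain
$R=\CC[z_1^{\pm},\dots,z_d^{\pm},\lambda^{\pm}]$, whose units are the nonzero
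monomials. (The proofs in Section~\ref{sec:main} are unchanged if $\lambda$
is not inverted.) The \demph{support} $\calA(f)$ of $f\in R$ consists of the
exponents $(a,l)\in\ZZ^d\times\ZZ$ of its terms $cz^a\lambda^l$. For
$w\in\RR^{d+1}$, the \demph{facial polynomial} $f|_w$ is the sum of the terms
whose exponents minimize $w\cdot(a,l)$.

For $Q\in\NN^d$, put $|Q|=q_1\cdots q_d$ and
$z^Q=(z_1^{q_1},\dots,z_d^{q_d})$. The group
\[
\calU_Q=\{\mu\in(\CC^\times)^d \mid \mu_i^{q_i}=1\text{ for all }i\}
\]
acts on $R$, sending $f$ to its \demph{translates} $f(\mu z,\lambda)$. It
fixes $z^a\lambda^l$ exactly when $a\in Q\ZZ$, so the invariant polynomials
are those of the form $g(z^Q,\lambda)$. We may therefore define $f_Q\in R$ by
\begin{equation}\label{eq:norm}
f_Q(z^Q,\lambda)=\prod_{\mu\in\calU_Q}f(\mu z,\lambda).
\end{equation}
The map $f\mapsto f_Q$ is multiplicative, and $f_Q$ is a unit if and only if
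$f$ is. A \demph{symmetry} of $f\neq0$ is a point $\mu\in(\CC^\times)^d$ for
which $f(\mu z,\lambda)$ is a scalar multiple of $f$. The symmetries form a
group, which does not change when $f$ is multiplied by a monomial.

\subsection{Periodic Operators and Refinement of the Lattice}
\label{sec:floquet}
See~\cite{SS} for background. Let $\Gamma$ be a locally finite graph on which
$\ZZ^d$ acts freely with $m<\infty$ orbits of vertices. Given
$\ZZ^d$-periodic complex edge labels $E$ and a complex potential $V$, set
\[
(L\psi)(u)=V(u)\psi(u)+\sum_{v\sim u}E_{(u,v)}\bigl(\psi(u)-\psi(v)\bigr).
\]
For $z\in(\CC^\times)^d$, let $\calF_Q(z)$ be the space of functions on the
vertices satisfying $\psi(v+q_i\varepsilon_i)=z_i\psi(v)$ for all $v$ and
$i$, where $\varepsilon_1,\dots,\varepsilon_d$ is the standard basis of
$\ZZ^d$. It has dimension $m|Q|$. When $V$ is $Q\ZZ$-periodic, $L$ restricts
to an operator $L_Q(z)$ on this space, and
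$D_Q(z,\lambda)=\det(L_Q(z)-\lambda I)$. We drop the subscript when
$Q=(1,\dots,1)$.

The spaces $\calF(\mu z)$, for $\mu\in\calU_Q$, lie in $\calF_Q(z^Q)$. They
are independent, being eigenspaces of $\ZZ^d$ for distinct characters. By
counting dimensions,
\begin{equation}\label{eq:sum}
\calF_Q(z^Q)=\bigoplus_{\mu\in\calU_Q}\calF(\mu z).
\end{equation}
If $V$ is $\ZZ^d$-periodic, then $L$ preserves each summand, and we obtain
the well-known formula $D_Q(z^Q,\lambda)=\prod_\mu D(\mu z,\lambda)$. Thus
$D_Q$ is the polynomial $f_Q$ of~\eqref{eq:norm} for $f=D$. Setting
$\lambda=\lambda_0$ and taking facial polynomials both respect products.
Hence $D_Q(z,\lambda_0)$ and the facial polynomials of $D_Q$ and
$D_Q(z,\lambda_0)$ also have the form $f_Q$, with $f$ the corresponding
polynomial obtained from $D$.

\section{From Symmetries to Irreducibility}\label{sec:main}

Throughout this section $f$ is any nonzero element of $R$.

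\begin{Lemma}\label{lem:key}
The polynomial $f_Q$ is irreducible if and only if $f$ is irreducible and has
no symmetry in $\calU_Q$ other than $1$. More precisely, if $f$ is
irreducible and has $e$ symmetries in $\calU_Q$, then up to a unit $f_Q$ is
the $e$th power of an irreducible polynomial.
\end{Lemma}

\begin{proof}
If $f$ is a unit or is reducible, then so is $f_Q$. Let $f$ be irreducible,
and multiply it by a monomial in $z$ so that it has a term free of $z$. All
translates of $f$ share this term and have the same support, so two of them
are associates only if they are equal. In particular each symmetry fixes $f$,
and each translate occurs $e$ times in~\eqref{eq:norm}. Hence
$f_Q=\varphi^e$, where $\varphi(z^Q,\lambda)$ is the (invariant) product of
the distinct translates.

Suppose $\varphi=gh$ with $g$ not a unit. The translates are prime, so one of
them divides $g(z^Q,\lambda)$. By invariance all of them do, and then so does
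their product $\varphi(z^Q,\lambda)$. Thus $h$ is a unit, and $\varphi$ is
irreducible.
\end{proof}

For $\sigma\subseteq[d]=\{1,\dots,d\}$, let $\sigma\odot Q$ be obtained from
$Q$ by replacing $q_i$ with $1$ for each $i\notin\sigma$. Then
$\calU_{\sigma\odot Q}$ consists of the $\mu\in\calU_Q$ with $\mu_i=1$ for
all $i\notin\sigma$. The case $f=D$ of the next statement
is~\cite[Theorem~3.4]{FLG}.

\begin{Theorem}\label{thm:main}
Let $1\le k<d$, and assume that any $k+1$ of $q_1,\dots,q_d$ have greatest
common divisor $1$. If $f_{\sigma\odot Q}$ is irreducible whenever
$|\sigma|=k$, then $f_Q$ is irreducible.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $f$ is irreducible, and if $f_Q$ is not, then $f$ has
a symmetry $\mu\neq1$ in $\calU_Q$. Passing to a power, we may assume that
$\mu$ has prime order $p$. Now $\mu_i\ne1$ forces $p\mid q_i$, which holds
for at most $k$ indices $i$. So $\mu\in\calU_{\sigma\odot Q}$ for some
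$\sigma$ of size $k$, and $f_{\sigma\odot Q}$ is reducible by
Lemma~\ref{lem:key}, a contradiction.
\end{proof}

This completes the proof of the main theorem. We turn to its companion. For
$i\in\sigma$, consider the vectors $(a,l)$ in the integer span of $\calA(f)$
with $a_j=0$ for all $j\in\sigma\smallsetminus\{i\}$. Their coordinates $a_i$
form a subgroup of $\ZZ$, and $\Div_{i,\sigma}(f)$ denotes its nonnegative
generator. As $D$ has the term $(-\lambda)^m$, the following
contains~\cite[Lemma~3.9]{FLG}, along with its extension
in~\cite[Remark~3.10]{FLG}.

\begin{Corollary}\label{cor:step}
Let $i\in\sigma$, and suppose that some term of $f$ involves no $z_j$ with
$j\in\sigma$. If $f_{(\sigma\smallsetminus\{i\})\odot Q}$ is irreducible and
$q_i$ is coprime to $b=\Div_{i,\sigma}(f)$, then $f_{\sigma\odot Q}$ is
irreducible.
\end{Corollary}

\begin{proof}
A symmetry $\mu\in\calU_{\sigma\odot Q}$ fixes the given term, hence every
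term of $f$. So $\mu^a=1$ for all $(a,l)$ in the span of $\calA(f)$, which
gives $\mu_i^b=1$. Since also $\mu_i^{q_i}=1$, we get $\mu_i=1$. Thus $f$ has
the same symmetries in $\calU_{\sigma\odot Q}$ as in
$\calU_{(\sigma\smallsetminus\{i\})\odot Q}$, and Lemma~\ref{lem:key}
applies.
\end{proof}

One can also treat all directions at once. Let $\Lambda(f)\subseteq\ZZ^d$ be
the subgroup generated by the differences $a-a'$ with
$(a,l),(a',l')\in\calA(f)$.

\begin{Corollary}\label{cor:exact}
The polynomial $f_Q$ is irreducible if and only if $f$ is irreducible and
$\Lambda(f)+Q\ZZ=\ZZ^d$.
\end{Corollary}

\begin{proof}
A point $\mu$ is a symmetry of $f$ lying in $\calU_Q$ exactly when the
character $a\mapsto\mu^a$ is trivial on both $\Lambda(f)$ and $Q\ZZ$. So the
number $e$ in Lemma~\ref{lem:key} is the index of $\Lambda(f)+Q\ZZ$ in
$\ZZ^d$.
\end{proof}

\begin{Example}
Suppose that $D$ is irreducible and has, for each $i$, a term $z_i^{a_i}$
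with $a_i$ coprime to $q_i$. Then $\Lambda(D)+Q\ZZ$ contains each
$\varepsilon_i$, so $D_Q$ is irreducible. This is~\cite[Corollary~3.12]{FLG}.

For an example with no term free of $z$, take $f=z_1+\dots+z_d$ with $d\ge2$.
Its symmetries are the points $(t,\dots,t)$, so $e=\gcd(q_1,\dots,q_d)$. With
$k=d-1$, this shows that the hypothesis on $Q$ in Theorem~\ref{thm:main}
cannot be omitted.\hfill$\diamond$
\end{Example}

\section{From Facial Polynomials to General Potentials}\label{sec:faces}

The \demph{Newton polytope} $\newt{f}$ is the convex hull of $\calA(f)$. For
a polytope $P$, let $P_w$ be the face on which $w$ is minimized, and write
$f|_F=f|_w$ when $F=\newt{f}_w$. We use the standard identities
$(gh)|_w=g|_w\,h|_w$, $\newt{gh}=\newt{g}+\newt{h}$, and $(P+K)_w=P_w+K_w$.

A nonzero nonunit $f$ is \demph{only homothetically reducible} if for each
factorization $f=gh$ there are $r\in[0,1]$ and $a\in\RR^{d+1}$ with
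\begin{equation}\label{eq:hom}
\newt{g}=r\newt{f}+a\qquad\text{and}\qquad\newt{h}=(1-r)\newt{f}-a.
\end{equation}
Either equality implies the other, as Minkowski summands can be canceled.
In~\cite{FLG} the vector $a$ is integral. Dropping this requirement makes the
notion insensitive to monomial factors, and only strengthens the
irreducibility criteria below. The next lemma
is~\cite[Lemma~3.1 and Corollary~2.5]{FLG}.

\begin{Lemma}\label{lem:hom}
If $f$ is only homothetically reducible, then so is $f_Q$. If in addition $f$
has an irreducible facial polynomial, then $f$ is irreducible.
\end{Lemma}

\begin{proof}
If $g$ divides $f_Q$, then up to a unit $g(z^Q,\lambda)$ is a product of
translates of prime factors of $f$. Its Newton polytope is therefore
homothetic to $|Q|\newt{f}=\newt{f_Q(z^Q,\lambda)}$. Dividing the $i$th
coordinate by $q_i$ for each $i$ gives the first claim.

If $f=gh$ with neither factor a unit, then $0<r<1$ in~\eqref{eq:hom}. So
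whenever $f|_w$ is not a monomial, neither $g|_w$ nor $h|_w$ is one, and
$f|_w$ is reducible.
\end{proof}

A sequence of faces is a \demph{strong chain} if consecutive members share at
least two vertices. The following is~\cite[Theorem~2.4]{FLG}. We use the
vertex map from the theory of indecomposable
polytopes~\cite{Shephard,Kallay,McMullen}.

\begin{Theorem}\label{thm:chain}
Let $f$ be a nonzero nonunit. Suppose that any two distinct vertices of
$\newt{f}$ are joined by a strong chain of faces whose facial polynomials are
only homothetically reducible. Then $f$ is only homothetically reducible.
\end{Theorem}

\begin{proof}
Let $f=gh$. Each vertex $v$ of $\newt{f}$ is in exactly one way the sum of a
point $\pi(v)\in\newt{g}$ and a point of $\newt{h}$, and every vertex of
$\newt{g}$ is some $\pi(v)$. For a face $F$ in one of the chains,
\eqref{eq:hom} applied to $f|_F$ shows that $\pi(v)=rv+a$ on the vertices of
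$F$. Two points determine $r$ and $a$, so these are constant along the chain.
Hence for all vertices $u\neq v$ there is an $r_{uv}\in[0,1]$ with
$\pi(u)-\pi(v)=r_{uv}(u-v)$.

Three distinct vertices $u,v,x$ are never collinear, so the relation
\[
r_{uv}(u-v)+r_{vx}(v-x)=r_{ux}(u-x)
\]
forces $r_{uv}=r_{vx}=r_{ux}$. Thus all the $r_{uv}$ equal one number $r$,
and $\newt{g}$ is a translate of $r\newt{f}$.
\end{proof}

\begin{Corollary}\label{cor:general}
Let the potential be $Q\ZZ$-periodic, let $\Phi$ be $D_Q$ or
$D_Q(z,\lambda_0)$, and assume $\dim\newt{\Phi}\ge3$. Suppose that for each
facet $F$ of $\newt{\Phi}$, with at most one exception, $\Phi|_F=f_Q$ for
some only homothetically reducible $f$, which may depend on $F$. Then $\Phi$
is only homothetically reducible, and it is irreducible as soon as one of its
facial polynomials is.
\end{Corollary}

\begin{proof}
Balinski's theorem~\cite{Balinski} states that the graph of an
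$n$-dimensional polytope stays connected when fewer than $n$ vertices are
deleted. Applied to the dual polytope, it connects any two nonexceptional
facets through nonexceptional facets, with consecutive ones meeting in
dimension $\dim\newt{\Phi}-2\ge1$. Every vertex lies on a nonexceptional
facet. Now apply Lemma~\ref{lem:hom} and Theorem~\ref{thm:chain}.
\end{proof}

\begin{Remark}
By Section~\ref{sec:floquet}, a facial polynomial that also arises from a
$\ZZ^d$-periodic potential equals $f_Q$, where $f$ is the corresponding
facial polynomial of $D$ for that potential. So we
recover~\cite[Corollary~3.13]{FLG}. The dimension hypothesis is left implicit
there, but it is needed. Take two disjoint copies of $\ZZ$, with edges
$(n,n+1)$ in one and $(n,n+2)$ in the other, and let $E=1$, $V=-2$, and
$Q=1$. Then $D=(\lambda+z+z^{-1})(\lambda+z^2+z^{-2})$. Its Newton polytope
is a pentagon, four of whose edges have facial polynomials irreducible in
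$R$, while the Newton polytopes of its factors are triangles.
\hfill$\diamond$
\end{Remark}

\section{Applications}\label{sec:appl}

For positive edge labels, the exponent in Lemma~\ref{lem:key} can be found
without knowing the support of $D$.

\begin{Example}
Let $\Gamma$ be connected, let $E>0$, and let $V$ be real and
$\ZZ^d$-periodic. If $D$ is irreducible, then $D_Q$ is irreducible for
\emph{every} $Q$. Indeed, $D$ has a term free of $z$, so the proof of
Lemma~\ref{lem:key} gives $D_Q=\varphi^e$ with $\varphi$ irreducible and
polynomial in $\lambda$. Thus $e$ divides the multiplicity of each eigenvalue
of $L_Q(1,\dots,1)$. This real symmetric matrix has nonpositive off-diagonal
entries, and the graph of its nonzero entries is connected. By the
Perron--Frobenius theorem its smallest eigenvalue is simple, so $e=1$. (Simple
eigenvalues are used to exclude powers in a similar way
in~\cite[Section~4]{FL}.)\hfill$\diamond$
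\end{Example}

We end with the hexagonal and diamond lattices
of~\cite[Example~4.4]{FLG}. A degree argument in the spirit of~\cite{FLM}
shows that one face suffices, so Section~\ref{sec:faces} is not needed.

\begin{Example}
Let $\Gamma$ have two vertex orbits, represented by $u$ and $v$, where $v$ is
joined to $u$ with label $\alpha\ne0$ and to each $u+\varepsilon_i$ with
label $\gamma_i\neq0$. We show that $D_Q$ is irreducible for every $Q$ and
every $Q\ZZ$-periodic potential $V$.

In each summand of~\eqref{eq:sum}, take the basis dual to evaluation at $u$
and $v$. On either orbit, $V$ is a linear combination of the characters
$a\mapsto\mu^a$ with $\mu\in\calU_Q$, so multiplication by $V$ has a matrix
independent of $z$. Writing $\ell(z)=\alpha+\sum_i\gamma_iz_i$, we obtain
constant matrices $A$ and $B$ with
\[
D_Q(z^Q,\lambda)=\det\begin{pmatrix}
A-\lambda I&-\operatorname{diag}_\mu\ell\bigl((\mu z)^{-1}\bigr)\\
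-\operatorname{diag}_\mu\ell(\mu z)&B-\lambda I\end{pmatrix}.
\]
Replace $(z,\lambda)$ with $(s^2z,s\lambda)$, divide the first block column
and the second block row by $s$, and let $s\to\infty$. The determinant tends
to $\prod_\mu f(\mu z,\lambda)$, where
$f=\lambda^2-\alpha\sum_i\gamma_iz_i$. Hence $f_Q=D_Q|_w$ for some $w$. As
$f$ is irreducible and $\Lambda(f)=\ZZ^d$, Corollary~\ref{cor:exact} shows
that $f_Q$ is irreducible.

Since $D_Q$ is monic in $\lambda$, a nontrivial factorization may be written
$D_Q=gh$ with $g$ and $h$ monic polynomials in $\lambda$ of positive degree.
Then $f_Q=g|_w\,h|_w$ has the same degree in $\lambda$ as $D_Q$, so both of
its factors have positive degree. Neither is a monomial, because
$f_Q(z,0)\neq0$. This contradicts the irreducibility of $f_Q$.
\hfill$\diamond$
\end{Example}

\end{document}
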